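\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eF}{\varepsilon_{\rm F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{An elementary construction of mean-field ground states\\
for disordered crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Canc\`es, Lahbabi and Lewin: the
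reduced Hartree-Fock energy per unit volume of a disordered crystal attains
its minimum, and the minimizing density is unique. The proof covers Yukawa
and Coulomb forces, in every dimension and under the original assumptions. It
rests on a cosine expansion in a single cube and on the Dirichlet principle.
For Yukawa forces, we also give direct proofs of the self-consistent equation
and of the convergence of the supercell energy.
\end{abstract}

\tableofcontents

\section{Introduction}

In an alloy or a doped semiconductor, the arrangement of the nuclei is
invariant under lattice translations only in law. The electrons cannot be
described by Bloch waves, their total energy is infinite, and a ground state
has to be defined by minimizing an average energy per unit volume. The reduced
Hartree-Fock (rHF) model is among the simplest theories for this purpose in
which the electrons are both quantum and interacting.

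For perfect crystals, the rHF model was derived by Catto, Le Bris and
Lions~\cite{CLBL}. Its supercell approximation was studied in~\cite{CDL,GL}.
For random nuclei, Blanc, Le Bris and Lions treated theories of Thomas-Fermi
type~\cite{BLBL}, and Blanc and Lewin proved that the many-body Coulomb energy
has a thermodynamic limit~\cite{BL}. The stationary rHF model is due to
Canc\`es, Lahbabi and Lewin~\cite{CLL}. Their main theorem states that a
ground state exists as soon as some neutral state has finite energy, and that
its density is unique. Lahbabi later studied non-local defects with Yukawa
forces~\cite{Lah}. Recently, Canc\`es, Gontier and Perrin-Roussel obtained
ground states for encapsulated quasi-periodic materials~\cite{CGP}, by
arguments inspired by~\cite{CLL}. We are not aware of an essentially different
proof of the theorem of~\cite{CLL}.

That proof uses the direct method, and the work lies in passing to the limit.
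The electronic densities are handled with an ergodic Lieb-Thirring inequality,
interpolation and duality in spaces of random Schatten-class operators, and
the Kato-Seiler-Simon inequality. The interaction is handled with fractional
powers of a stationary Laplacian, and with a density theorem for test
functions whose Fourier transforms vanish near the origin.

\medskip

The aim of this article is to replace all these tools by two elementary
identities. Let $\gamma$ be a stationary density matrix, and let $e_k$ be the
Neumann eigenfunctions of the cube $(-1,1)^d$, with eigenvalues $\lambda_k$.
In Section~\ref{sec:states} we observe that, per unit volume,
$$
\text{number of electrons}=\sum_k n_k,\qquad
\text{kinetic energy}=\sum_k\lambda_k n_k,\qquad
n_k=2^{-d}\,\EE(e_k,\gamma e_k).
$$
Each $n_k$ is weakly continuous in $\gamma$, and $\lambda_k\to\infty$. Thus
the kinetic energy is lower semi-continuous, and no electrons are lost in a
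weak limit. The Cauchy-Schwarz inequality then gives the weak convergence of
the densities in $L^1$. This is enough because of the second identity, proved
in Section~\ref{sec:interaction}. The interaction energy of a stationary
charge $f$ equals
$$
\sup_\Phi\ \EE\int_Q\Big(2f\Phi-\frac{|\nabla\Phi|^2+m^2\Phi^2}{|S^{d-1}|}\Big),
$$
where $Q$ is the unit cell and $\Phi$ runs over smooth \emph{bounded}
stationary functions. The same formula, with the same test functions, holds
for Yukawa ($m>0$) and Coulomb ($m=0$) forces. The main theorem,
Theorem~\ref{thm:main}, follows in a few lines in Section~\ref{sec:existence}.

The rest of the article is not needed for that theorem. It recovers the two
further results on the Yukawa model announced in the abstract of~\cite{CLL}.
In Section~\ref{sec:scf} we obtain the self-consistent equation from two
explicit variations of the minimizer, with no estimate on spectral
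projections. In Section~\ref{sec:thermo} we obtain the thermodynamic limit by
comparing trial states at a fixed box size. This also gives a rate of
convergence for the expected energy. No result of~\cite{CLL} is used in the
proofs.

\medskip

Several of the ideas have a history. The model, the direct method and the
convexity argument for uniqueness are those of~\cite{CLL}, where the
interaction is also characterized by duality, in a different form. Counting
fermions in the Neumann modes of a cube goes back to Dyson and
Lenard~\cite{DL}, and underlies local proofs of the Lieb-Thirring
inequality~\cite{Nam}. Discarding high modes is the usual route to compactness
in a bounded domain. The variations in Section~\ref{sec:scf} are in the spirit
of the characterization of translation-invariant ground states of spin systems
by Bratteli, Kishimoto and Robinson~\cite{BKR}. The averaging over
translations in Section~\ref{sec:thermo} is a localized form of the one used
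in~\cite{BLBL,CLL}.

\section{Stationary electronic states}\label{sec:states}

In this section we recall how the electrons are described, and we prove the
only compactness statement that we need.

\subsection{Notation and definitions}

Let $d\ge1$ and $Q=[-1/2,1/2)^d$. We fix a probability space
$(\Omega,\mathcal F,\PP)$ with an ergodic, measure-preserving action $\tau$ of
$\Z^d$. A measurable function on $\Omega\times\R^d$ is \emph{stationary} if
$f(\tau_j\omega,x)=f(\omega,x+j)$ for all $j\in\Z^d$. We write $L^p_s$ for the
space of real stationary functions with finite $L^p(\Omega\times Q)$ norm, and
$$
\av{f}:=\EE\int_Q f .
$$
If $f$ is stationary, and non-negative or integrable, then
$x\mapsto\EE f(\cdot,x)$ is $\Z^d$-periodic. Hence
\begin{equation}\label{eq:cube}
\EE\int_{a+LQ}f=L^d\av{f}\qquad\text{for all $a\in\R^d$ and all integers $L\ge1$.}
\end{equation}
We write $f_n\rightharpoonup f$ when $f_n$ converges weakly to $f$ in $L^1_s$,
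that is, when $\av{\varphi f_n}\to\av{\varphi f}$ for all
$\varphi\in L^\infty_s$.

Let $\cH=L^2(\R^d)$, with scalar product $(\cdot,\cdot)$ antilinear on the
left, and let $U_jv=v(\cdot+j)$. A \emph{stationary density matrix} is a
weakly measurable family of operators $\gamma(\omega)$ on $\cH$ such that,
almost surely, $0\le\gamma\le1$ and
$\gamma(\tau_j\omega)=U_j\gamma(\omega)U_j^*$ for all $j\in\Z^d$.

Any bounded operator $\gamma\ge0$ is a sum $\sum_i|u_i\rangle\langle u_i|$, in
the sense of quadratic forms. We call the $u_i$ \emph{orbitals}; they need not
be orthogonal. For a fixed orthonormal basis $(b_i)$ of $\cH$, the choice
$u_i=\sqrt\gamma\,b_i$ is measurable in $\omega$. The density and the kinetic
energy density are
$$
\rho_\gamma=\sum_i|u_i|^2,\qquad t_\gamma=\sum_i|\nabla u_i|^2 .
$$
For real $\chi\in C_c^\infty(\R^d)$ and $P_l=-i\partial_l$, Parseval's
identity gives $\int\chi^2\rho_\gamma=\Tr(\chi\gamma\chi)$ and
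$\int\chi^2t_\gamma=\sum_l\Tr(\chi P_l\gamma P_l\chi)$. So $\rho_\gamma$ and
$t_\gamma$ do not depend on the choice of orbitals, are additive in $\gamma$,
and are stationary when $\gamma$ is. The number of electrons and the kinetic
energy per unit volume are
$$
\boxed{N(\gamma)=\av{\rho_\gamma},\qquad T(\gamma)=\av{t_\gamma},}
$$
where $T(\gamma)=+\infty$ unless, almost surely, all the orbitals belong to
$H^1_{\rm loc}(\R^d)$. These are the quantities $\underline{\Tr}(\gamma)$ and
$\underline{\Tr}(-\Delta\gamma)$ of~\cite{CLL}. We denote by $\K$ the convex
set of stationary density matrices for which both are finite.

\subsection{Occupation numbers in a cube}

Let $\Lambda=(-1,1)^d$. For $k\in\{0,1,2,\dots\}^d$, put
$$
e_k(x)=c_k\,\1_\Lambda(x)\prod_{l=1}^d\cos\frac{\pi k_l(x_l+1)}2,
\qquad \lambda_k=\frac{\pi^2|k|^2}4,
$$
where $c_k>0$ normalizes $e_k$ in $\cH$. These functions form an orthonormal
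basis of $L^2(\Lambda)$. We use the following classical property of cosine
series: $u\in L^2(\Lambda)$ belongs to $H^1(\Lambda)$ if and only if
$\sum_k\lambda_k|(e_k,u)|^2$ is finite, and this sum then equals
$\int_\Lambda|\nabla u|^2$.

\begin{lemma}[Cosine expansion]\label{lem:cos}
Let $\gamma$ be a stationary density matrix and
$n_k(\gamma)=2^{-d}\,\EE(e_k,\gamma e_k)$. Then, in $[0,+\infty]$,
\begin{equation}\label{eq:cos}
N(\gamma)=\sum_kn_k(\gamma),\qquad T(\gamma)=\sum_k\lambda_k\,n_k(\gamma).
\end{equation}
In particular, $N(\gamma)\le1+T(\gamma)$.
\end{lemma}

\begin{proof}
Expanding each orbital in cosines and summing over the orbitals gives
$$
\int_\Lambda\rho_\gamma=\sum_k(e_k,\gamma e_k),\qquad
\int_\Lambda t_\gamma=\sum_k\lambda_k(e_k,\gamma e_k),
$$
the second identity being valid when the orbitals are in $H^1(\Lambda)$. We
take expectations and use~\eqref{eq:cube} with $L=2$. It remains to check that
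the orbitals are in $H^1_{\rm loc}(\R^d)$ when $\sum_k\lambda_kn_k<\infty$. In
that case, almost surely,
$\sum_k\lambda_k(e_k,\gamma(\tau_j\omega)e_k)<\infty$ for all $j\in\Z^d$. By
stationarity, every orbital of $\gamma(\omega)$ is then in $H^1(\Lambda+j)$
for all $j$, and these open cubes cover $\R^d$. The last assertion holds
because $n_0\le1$ and $\lambda_k\ge1$ for $k\ne0$.
\end{proof}

The overlap of the cubes $\Lambda+j$ is the reason for working in $\Lambda$
rather than in $Q$: it rules out jumps across the faces of the cells.

\subsection{Weak limits}

\begin{proposition}[Compactness]\label{prop:compact}
Let $(\gamma_n)$ be a sequence in $\K$ with $\sup_nT(\gamma_n)<\infty$. There
exists $\gamma\in\K$ such that, along a subsequence,
$$
T(\gamma)\le\liminf_{n\to\infty}T(\gamma_n)\qquad\text{and}\qquad
\rho_{\gamma_n}\rightharpoonup\rho_\gamma .
$$
In particular, $N(\gamma_n)\to N(\gamma)$ along this subsequence.
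\end{proposition}

\begin{proof}
For each basis vector $b_i$, the sequence $(\gamma_nb_i)_n$ is bounded in the
Hilbert space $L^2(\Omega,\cH)$. After a diagonal extraction, it converges
weakly for every $i$. Call the limit $\gamma b_i$, and extend $\gamma$ by
linearity. The inequalities $0\le(v,\gamma_nv)\le\|v\|^2$ pass to the weak
limit, almost surely for all the countably many finite combinations $v$ of the
$b_i$ with coefficients in $\mathbb Q+i\mathbb Q$. So $\gamma(\omega)$ extends
to an operator on $\cH$ with $0\le\gamma\le1$, and
\begin{equation}\label{eq:weak}
\gamma_nv\to\gamma v\quad\text{weakly in $L^2(\Omega,\cH)$, for every $v\in\cH$.}
\end{equation}
The identities $\gamma_n(\tau_j\cdot)U_jv=U_j\gamma_nv$ also pass to the
limit, so $\gamma$ is stationary. By~\eqref{eq:weak} we have
$n_k(\gamma_n)\to n_k(\gamma)$ for each $k$. Lemma~\ref{lem:cos} and Fatou's
lemma give $T(\gamma)\le\liminf T(\gamma_n)$ and $\gamma\in\K$.

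Now let $\varphi\in L^\infty_s$. For any $\sigma\in\K$, Parseval's identity
applied to the orbitals of $\sigma$ gives
$$
\int_\Lambda\varphi\rho_\sigma=\sum_k(\varphi e_k,\sigma e_k),\qquad
\int_\Lambda\varphi^2\rho_\sigma=\sum_k(\varphi e_k,\sigma\varphi e_k).
$$
By the Cauchy-Schwarz inequality and~\eqref{eq:cos}, for every $R>0$,
$$
\Big|\av{\varphi\rho_\sigma}-2^{-d}\sum_{\lambda_k\le R}\EE(\varphi e_k,\sigma e_k)\Big|
\le\av{\varphi^2\rho_\sigma}^{1/2}\Big(\sum_{\lambda_k>R}n_k(\sigma)\Big)^{1/2}
\le\|\varphi\|_\infty\sqrt{\frac{N(\sigma)T(\sigma)}R}.
$$
For $\sigma\in\{\gamma,\gamma_1,\gamma_2,\dots\}$, the right side tends to
zero uniformly as $R\to\infty$. For fixed $R$, the finite sum on the left is
continuous under the convergence~\eqref{eq:weak}, since
$\varphi e_k\in L^2(\Omega,\cH)$. Therefore
$\av{\varphi\rho_{\gamma_n}}\to\av{\varphi\rho_\gamma}$.
\end{proof}

\section{Yukawa and Coulomb energies}\label{sec:interaction}

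We next recall the definition of the interaction energy per unit volume, and
rewrite it as a supremum of affine functions of the charge.

\subsection{Definition}

Let $\kappa=|S^{d-1}|$ and $m>0$. The operator
$\sqrt\kappa\,(-\Delta+m^2)^{-1/2}$ is the convolution with
$$
W_m(x)=\sqrt{\frac\kappa\pi}\int_0^\infty e^{-m^2t}\,
\frac{e^{-|x|^2/(4t)}}{(4\pi t)^{d/2}}\,\frac{dt}{\sqrt t},
$$
a positive even function of integral $\sqrt\kappa/m$. The Yukawa kernel is
$Y_m=W_m*W_m$. For $f\in L^1_s$ we write $Af=W_m*f$, the convolution being in
$x$. By~\eqref{eq:cube}, translations in $x$ preserve $\av{\cdot}$. Hence $A$
is bounded on every $L^p_s$, with norm at most $\sqrt\kappa/m$, and Fubini's
theorem gives
\begin{equation}\label{eq:A}
\av{g\,Af}=\av{f\,Ag},\qquad(-\Delta+m^2)A^2f=\kappa f .
\end{equation}
The first identity holds for $f\in L^p_s$ and $g\in L^{p'}_s$ with conjugate
exponents, and for non-negative $f,g$. The second holds almost surely in the
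sense of distributions.

As in~\cite{CLL}, the Yukawa energy of $f\in L^1_s$ and, when $\av f=0$, its
Coulomb energy are
$$
\boxed{D_m(f)=\av{(W_m*f)^2},\qquad D_0(f)=\lim_{m\to0^+}D_m(f).}
$$
Both may be infinite. Only neutral charges occur in the Coulomb problem, so the
compensating background of~\cite{CLL} plays no role here.

\subsection{The Dirichlet principle}

Let $C^\infty_s$ be the space of real stationary functions that are smooth in
$x$, with every $x$-derivative (including the function itself) bounded on
$\Omega\times\R^d$. By mollification in $x$, every element of $L^\infty_s$ is
the almost everywhere limit of a uniformly bounded sequence in $C^\infty_s$.
We set
$$
w_m(\Phi)=\kappa^{-1}\big(|\nabla\Phi|^2+m^2\Phi^2\big).
$$

\begin{lemma}[Dirichlet principle]\label{lem:dirichlet}
Let $f\in L^1_s$. Assume that $m>0$, or that $m=0$ and $\av f=0$. Then
$D_m(f)$ is well defined in $[0,+\infty]$, and
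\begin{equation}\label{eq:dirichlet}
D_m(f)=\sup_{\Phi\in C^\infty_s}\av{2f\Phi-w_m(\Phi)}.
\end{equation}
Moreover, $D_m(f)=0$ only if $f=0$.
\end{lemma}

\begin{proof}
Let first $m>0$. The operator $A$ maps $C^\infty_s$ into itself and commutes
with derivatives, so it is a bijection of $C^\infty_s$ by~\eqref{eq:A}. We can
integrate by parts in $C^\infty_s$, since $\av{\partial_l\Phi}$ is the
integral over $Q$ of a derivative of the periodic function $\EE\Phi$. Thus,
for $\Psi\in C^\infty_s$,
\begin{equation}\label{eq:isometry}
\av{w_m(A\Psi)}=\kappa^{-1}\av{\Psi\,(-\Delta+m^2)A^2\Psi}=\av{\Psi^2}.
\end{equation}
With $\Phi=A\Psi$ and $g=Af$, the supremum in~\eqref{eq:dirichlet} becomes
$\sup_{\Psi\in C^\infty_s}\av{2g\Psi-\Psi^2}$, which is at most $\av{g^2}$. By
dominated convergence, it is unchanged if $\Psi$ runs over $L^\infty_s$. The
choice $\Psi=g\1_{\{|g|\le n\}}$, with $n\to\infty$, shows that it equals
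$\av{g^2}=D_m(f)$.

It follows that $D_m(f)$ is non-increasing in $m$. Hence
$D_0(f)=\sup_{m>0}D_m(f)$, and exchanging the two suprema
gives~\eqref{eq:dirichlet} for $m=0$.

Finally, let $D_m(f)=0$. Replacing $\Phi$ by its small multiples
in~\eqref{eq:dirichlet}, we find $\av{f\Phi}=0$ for all $\Phi\in C^\infty_s$,
hence for all $\Phi\in L^\infty_s$. So $f=0$.
\end{proof}

Formula~\eqref{eq:dirichlet} shows that $D_m$ is convex and weakly lower
semi-continuous on $L^1_s$ (on neutral charges if $m=0$). It also shows that
the condition $D_m(f)<\infty$ is the same for all $m>0$.

\section{The stationary rHF problem}\label{sec:rHF}

We now put the two previous sections together.

\subsection{The energy functional}

Let $0\le\mu\in L^1_s$ be the nuclear charge and let $m\ge0$. The rHF energy
per unit volume is
$$
\boxed{\E_m(\gamma)=\tfrac12T(\gamma)+\tfrac12D_m(\rho_\gamma-\mu).}
$$
The admissible states and the ground state energy are
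$$
\K_{\mu,m}=\big\{\gamma\in\K:\ N(\gamma)=\av\mu,\ D_m(\rho_\gamma-\mu)<\infty\big\},
\qquad I_{\mu,m}=\inf_{\gamma\in\K_{\mu,m}}\E_m(\gamma).
$$
The set $\K_{\mu,m}$ is the set $\K_{\mu,Y}$ of~\cite{CLL} when $m>0$, and the
set $\K_{\mu,C}$ when $m=0$.

\subsection{Existence, and uniqueness of the density}\label{sec:existence}

The following is the main theorem, \cite[Theorem~4.2]{CLL}.

\begin{theorem}[Ground states]\label{thm:main}
Let $d\ge1$, $m\ge0$ and $0\le\mu\in L^1_s$. If $\K_{\mu,m}$ is not empty,
then $\E_m$ attains its infimum on $\K_{\mu,m}$, and any two minimizers have
the same density.
\end{theorem}

\begin{proof}
Let $(\gamma_n)$ be a minimizing sequence. As $D_m\ge0$, the numbers
$T(\gamma_n)$ are bounded. Proposition~\ref{prop:compact} provides a
subsequence and a state $\gamma\in\K$ such that
$$
N(\gamma)=\av\mu,\qquad T(\gamma)\le\liminf T(\gamma_n),\qquad
\rho_{\gamma_n}\rightharpoonup\rho_\gamma .
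$$
By~\eqref{eq:dirichlet},
$D_m(\rho_\gamma-\mu)\le\liminf D_m(\rho_{\gamma_n}-\mu)$. Hence
$\gamma\in\K_{\mu,m}$ and $\E_m(\gamma)\le I_{\mu,m}$.

If $\gamma$ and $\gamma'$ are two minimizers, their midpoint is admissible.
The parallelogram identity holds for $D_m$ by definition when $m>0$, and by
passing to the limit when $m=0$. It gives
$$
I_{\mu,m}\le\E_m\Big(\frac{\gamma+\gamma'}2\Big)
=I_{\mu,m}-\frac18D_m(\rho_\gamma-\rho_{\gamma'}).
$$
Thus $D_m(\rho_\gamma-\rho_{\gamma'})=0$, and $\rho_\gamma=\rho_{\gamma'}$ by
Lemma~\ref{lem:dirichlet}.
\end{proof}

\subsection{The mean-field equation}\label{sec:scf}

From now on $m>0$ is fixed. We need a way to build stationary objects from
localized ones. For a random function $g$ with $\EE\int_{\R^d}|g|<\infty$, and
for a random operator $G\ge0$, put
$$
g^\sharp(\omega,x)=\sum_{j\in\Z^d}g(\tau_j\omega,x-j),\qquad
G^\sharp(\omega)=\sum_{j\in\Z^d}U_j^*G(\tau_j\omega)U_j .
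$$
We only use operators with $0\le G\le c\,\1_S$ for a constant $c$ and a
bounded set $S$. Then $0\le G^\sharp\le c\,(\1_S)^\sharp$ is uniformly
bounded. Both $g^\sharp$ and $G^\sharp$ are stationary, and
\begin{equation}\label{eq:sharp}
\rho_{G^\sharp}=(\rho_G)^\sharp,\qquad t_{G^\sharp}=(t_G)^\sharp,\qquad
\av{g^\sharp\Phi}=\EE\int_{\R^d}g\Phi .
\end{equation}
The first two identities follow by collecting the orbitals of all the terms.
The third, for stationary $\Phi$ with $\EE\int|g\Phi|<\infty$, follows by
cutting $\R^d$ into unit cells.

\begin{theorem}[Mean-field equation]\label{thm:scf}
Let $d\le3$, $m>0$ and $0\le\mu\in L^{1+2/d}_s$, with $D_m(\mu)<\infty$. Then
$\K_{\mu,m}$ is not empty. Let $\rho$ be the ground state density and
$V=Y_m*(\rho-\mu)$. Almost surely, $H=-\frac12\Delta+V$ is essentially
self-adjoint on $C_c^\infty(\R^d)$. There exists $\eF\in\R$ such that every
minimizer satisfies, almost surely,
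$$
\gamma=\1_{(-\infty,\eF)}(H)+\delta\qquad\text{with}\qquad
0\le\delta\le\1_{\{\eF\}}(H).
$$
\end{theorem}

We use the Faris-Lavine theorem (\cite{FL}, or \cite[Theorem~X.38 and its
corollary]{RS}): if $V\in L^2_{\rm loc}(\R^d)$ is real and
$V\ge-c(1+|x|^2)$ for some $c$, then $-\frac12\Delta+V$ is essentially
self-adjoint on $C_c^\infty(\R^d)$.

\begin{proof}
\emph{Step 1. The Fermi level.}
For $a\ge0$, let $J(a)=\inf\{\E_m(\gamma):\gamma\in\K,\ N(\gamma)=a\}$. This
function is convex. It is finite, because the free Fermi gases
$\1_{[0,R]}(-\Delta)$ realize all constant densities and $D_m(\mu)<\infty$. In
particular, $\K_{\mu,m}$ is not empty. Let $\eF$ be the slope of a supporting
line of $J$ at $\av\mu$; if $\mu=0$, take $\eF=0$. Every minimizer $\gamma$
then minimizes $F=\E_m-\eF N$ on all of $\K$.

\medskip\noindent
\emph{Step 2. Self-adjointness.}
We have $V=A\big(A(\rho-\mu)\big)\in L^2_s$ and $V\ge-Y_m*\mu$. By H\"older's
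inequality,
$$
X:=\|Y_m*\mu\|_{L^\infty(Q)}\le\sum_{j\in\Z^d}
\|Y_m\|_{L^{1+d/2}(\Lambda-j)}\,\|\mu\|_{L^{1+2/d}(Q+j)} .
$$
For $d\le3$, the kernel $Y_m$ is locally in $L^{1+d/2}$ and decays
exponentially, so $X\in L^{1+2/d}(\Omega)$. As $d/2\le1+2/d$, we get
$$
\sum_{j\in\Z^d}\PP(X\circ\tau_j>|j|^2)\le C\,\EE(1+X^{d/2})<\infty .
$$
The Borel-Cantelli lemma gives $V\ge-c(\omega)(1+|x|^2)$ almost surely, and
the Faris-Lavine theorem applies. We set $h=H-\eF$.

\medskip\noindent
\emph{Step 3. Two variations.}
Let $\phi\in C_c^\infty(\R^d)$, let $Z$ be the indicator function of an event,
and let $B=(Z|\phi\rangle\langle\phi|)^\sharp$. Then $0\le B\le b$ for a
constant $b$. If $b|z|^2\le2\re z$, the operator $M=1-zB$ is a contraction.
Therefore
$$
\gamma'=M\gamma M^*,\qquad
\gamma''=1-M(1-\gamma)M^*=\gamma'+2(\re z)B-|z|^2B^2
$$
are stationary density matrices. If $u_i$ are orbitals of $\gamma$, then
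$u_i-zBu_i$ are orbitals of $\gamma'$. By the Cauchy-Schwarz inequality, the
series $\gamma\phi=\sum_i(u_i,\phi)u_i$ converges in $H^1_{\rm loc}$, with
$|\nabla(\gamma\phi)|^2\le\|\phi\|^2t_\gamma$. Expanding the squares, we find
\begin{align*}
\rho_{\gamma'}&=\rho_\gamma
-2\re\big[z\,(Z\phi\,\overline{\gamma\phi})^\sharp\big]+|z|^2\rho_{B\gamma B},\\
t_{\gamma'}&=t_\gamma
-2\re\big[z\,(Z\nabla\phi\cdot\overline{\nabla(\gamma\phi)})^\sharp\big]+|z|^2t_{B\gamma B}.
\end{align*}
The functions $\rho_B=(Z|\phi|^2)^\sharp$ and $t_B=(Z|\nabla\phi|^2)^\sharp$
are bounded. So are the densities and kinetic energy densities of $B\gamma B$
and $B^2$, since $0\le B\gamma B\le B^2\le bB$. Also,
$(Z\phi\,\overline{\gamma\phi})^\sharp$ is square integrable on
$\Omega\times Q$, because $\|\gamma\phi\|\le\|\phi\|$. Hence
$\gamma',\gamma''\in\K$, and their densities differ from $\rho$ by $O(|z|)$ in
$L^2_s$. For $g\in L^2_s$ we have
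$D_m(\rho-\mu+g)=D_m(\rho-\mu)+2\av{Vg}+D_m(g)$. Using~\eqref{eq:sharp} and
integrating by parts, we obtain
\begin{align*}
0\le F(\gamma')-F(\gamma)
&=-2\re\big[z\,\EE\,Z(\gamma\phi,h\phi)\big]+O(|z|^2),\\
0\le F(\gamma'')-F(\gamma)
&=2\re\big[z\,\EE\,Z((1-\gamma)\phi,h\phi)\big]+O(|z|^2).
\end{align*}
We may let $z\to0$ along any ray of the open right half-plane, and the event
is arbitrary. So, almost surely, both scalar products are real and
\begin{equation}\label{eq:signs}
(\gamma\phi,h\phi)\le0\le((1-\gamma)\phi,h\phi).
\end{equation}
Using a countable dense family of test functions, we get~\eqref{eq:signs}
almost surely for all $\phi\in C_c^\infty(\R^d)$ at once. By Step~2, it
extends to the domain of $h$.

\medskip\noindent
\emph{Step 4. Conclusion.}
Let $\Pi=\1_{[1/n,n]}(h)$. By~\eqref{eq:signs}, the product of the bounded
non-negative operators $\Pi\gamma\Pi$ and $h\Pi$ is self-adjoint and
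non-positive. Self-adjointness of the product means that the factors commute,
so the product is also non-negative, hence zero. As $h$ is invertible on the
range of $\Pi$, we get $\Pi\gamma\Pi=0$, that is, $\gamma\Pi=0$. Letting
$n\to\infty$ gives $\gamma\1_{(0,\infty)}(h)=0$. The same argument for
$1-\gamma$ and $-h$ gives $(1-\gamma)\1_{(-\infty,0)}(h)=0$. Being
self-adjoint, $\gamma$ leaves $\ker h$ invariant, and the result follows with
$\delta=\gamma\1_{\{0\}}(h)$.
\end{proof}

Theorem~\ref{thm:scf} contains \cite[Proposition~4.5]{CLL}. There it is
assumed that $\mu\in L^{1+2/d}_s$ and, for $d=3$, that
$\int_Q\mu\in L^{5/2}(\Omega)$. These assumptions imply $D_m(\mu)<\infty$. For
$d\le2$ this holds because $\mu\in L^2_s$. For $d=3$ it holds because
$D_m(\mu)\le\EE(X\int_Q\mu)$, with $X\in L^{5/3}(\Omega)$ as in Step~2.

\section{The supercell limit for Yukawa forces}\label{sec:thermo}

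In this last section we compare the stationary model with the model on a large
torus. The dimension is again arbitrary, and we drop the index $m>0$ from
$D_m$, $\E_m$ and $w_m$.

For an integer $L\ge1$, let $\Gamma_L=LQ$ and
$\av g_L=L^{-d}\int_{\Gamma_L}g$. The mean ergodic theorem~\cite{Tem} states
that $\av f_L\to\av f$ in $L^1(\Omega)$ for every $f\in L^1_s$. Let $\Delta_L$
be the periodic Laplacian on $\Gamma_L$. Let $\K_L$ be the set of operators
$0\le\sigma\le1$ on $L^2(\Gamma_L)$ with
$\Tr\big((1-\Delta_L)\sigma\big)<\infty$. The periodic Yukawa energy per unit
volume is
$$
D^L(g)=\kappa L^{-d}\,\|(-\Delta_L+m^2)^{-1/2}g\|^2_{L^2(\Gamma_L)} .
$$
By Fourier series, $D^L(g)^{1/2}$ is the least constant $c$ such that
$\av{g\phi}_L\le c\av{w(\phi)}_L^{1/2}$ for all real smooth periodic $\phi$.
Likewise, by~\eqref{eq:dirichlet}, $D(f)^{1/2}$ is the least constant $c$ such
that $\av{f\Phi}\le c\av{w(\Phi)}^{1/2}$ for all $\Phi\in C^\infty_s$.

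For a chemical potential $\eps\in\R$, the two energies per unit volume are
$$
\boxed{
\begin{aligned}
I^L(\omega)&=\inf_{\sigma\in\K_L}\Big\{\tfrac12\av{t_\sigma}_L
+\tfrac12D^L\big(\rho_\sigma-\mu(\omega,\cdot)\big)-\eps\av{\rho_\sigma}_L\Big\},\\
I&=\inf_{\gamma\in\K}\big\{\E(\gamma)-\eps N(\gamma)\big\}.
\end{aligned}}
$$

\begin{theorem}[Supercell limit]\label{thm:thermo}
Let $m>0$, $\mu\in L^2_s$ and $\eps\in\R$. Then $I^L\to I$ in $L^1(\Omega)$ as
$L\to\infty$. Moreover, $|\EE I^L-I|\le CL^{-1/4}$ with $C$ independent of
$L$.
\end{theorem}

For $\eps=\eF$, the first assertion is \cite[Theorem~5.2]{CLL}. We have not
tried to optimize the exponent.

\begin{proof}
\emph{Step 1. Reduction to $\eps=0$.}
With $c=\eps m^2/\kappa$, completing the square gives
$$
\tfrac12D(\rho-\mu)-\eps\av\rho=\tfrac12D(\rho-\mu-c)-\eps\av\mu-\tfrac12\eps c .
$$
The same holds with $D^L$ and $\av\cdot_L$. Since $\av\mu_L$ has expectation
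$\av\mu$ and converges to it in $L^1(\Omega)$, we may replace $\mu$ by $\mu+c$
and assume $\eps=0$. The sign of $\mu$ is not used below. The trial state $0$
shows that $I<\infty$ and $0\le I^L\le C\av{\mu^2}_L$.

\medskip\noindent
\emph{Step 2. A cut-off.}
Let $L$ be large and $\eta=L^{-1/4}$. Choose a smooth function $0\le\chi\le1$
with compact support in the interior of $\Gamma_L$, such that
$|\nabla\chi|\le C\eta^2$ and $\chi=1$ at the points of $\Gamma_L$ farther
than $\sqrt L$ from the boundary. Put $r=(1-\chi^2)\mu$ on $\Gamma_L$. For any
state $\sigma$, on the torus or in the whole space, and any real smooth
$\phi$, we have
\begin{equation}\label{eq:cutoff}
t_{\chi\sigma\chi}\le(1+\eta)t_\sigma+C\eta\rho_\sigma,\qquad
w(\chi^2\phi)\le(1+C\eta)w(\phi),\qquad
\EE\av{r^2}_L\le C\eta^2 .
\end{equation}
The first two bounds follow from
$|a+b|^2\le(1+\eta)|a|^2+(1+\eta^{-1})|b|^2$. The third holds because the
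support of $r$ meets only $O(L^{d-1/2})$ unit cells.

\medskip\noindent
\emph{Step 3. Upper bound.}
By Proposition~\ref{prop:compact} and Lemma~\ref{lem:dirichlet}, the infimum
$I$ is attained at some $\gamma\in\K$. Let $f=\rho_\gamma-\mu$ and $V=A^2f$.
Approximating $Af$ in $L^2_s$ by functions in $C^\infty_s$, we deduce
from~\eqref{eq:isometry} that $|\nabla V|\in L^2_s$ and $\av{w(V)}=D(f)$. Thus
the energy density $\xi=\frac12(t_\gamma+w(V))$ satisfies $\av\xi=I$.

We use the trial state $\sigma=\chi\gamma(\omega)\chi\in\K_L$, for which
$\rho_\sigma-\mu=\chi^2f-r$ on $\Gamma_L$. For real smooth periodic $\phi$, we
test the equation $(-\Delta+m^2)V=\kappa f$ against $\chi^2\phi$ and obtain
$$
\av{(\rho_\sigma-\mu)\phi}_L
\le\av{w(V)}_L^{1/2}\av{w(\chi^2\phi)}_L^{1/2}
+C\av{r^2}_L^{1/2}\av{w(\phi)}_L^{1/2}.
$$
By~\eqref{eq:cutoff}, it follows that
$D^L(\rho_\sigma-\mu)\le(1+C\eta)\av{w(V)}_L+C\eta^{-1}\av{r^2}_L$, and then
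that
\begin{equation}\label{eq:upper}
I^L\le\av\xi_L+\theta_L,\qquad
\theta_L:=C\eta\av{\xi+\rho_\gamma}_L+C\eta^{-1}\av{r^2}_L,\qquad
\EE\theta_L\le C\eta .
\end{equation}

\medskip\noindent
\emph{Step 4. Lower bound.}
The square root of the supercell energy of a state is a Lipschitz function of
$\mu\in L^2(\Gamma_L)$, uniformly over the states of finite energy. As
$L^2(\Gamma_L)$ is separable, a single countable list of states gives the
infimum for every $\mu$. So $I^L$ is measurable, and so is the first state
$\sigma(\omega)$ in the list whose energy is at most $I^L(\omega)+\eta$.

Put $g=\rho_\sigma-\mu$. By Step~1, $\EE\av{t_\sigma}_L+\EE D^L(g)\le C$. We
also have $\av{\rho_\sigma}_L\le C+\av{t_\sigma}_L$, because $\sigma\le1$ and
$-\Delta_L$ has at most $CL^d$ eigenvalues below $1$. Define
$$
\tilde\gamma=L^{-d}(\chi\sigma\chi)^\sharp .
$$
Since $0\le\chi\sigma\chi\le\1_{\Gamma_L}$ and $(\1_{\Gamma_L})^\sharp=L^d$,
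this is a stationary density matrix. By~\eqref{eq:sharp}
and~\eqref{eq:cutoff}, we have $T(\tilde\gamma)\le\EE\av{t_\sigma}_L+C\eta$.
For $\Phi\in C^\infty_s$, the function $\chi^2\Phi$ is smooth on the torus.
Using~\eqref{eq:cube}, \eqref{eq:sharp}, \eqref{eq:cutoff} and the
Cauchy-Schwarz inequality, we get
$$
\av{(\rho_{\tilde\gamma}-\mu)\Phi}=\EE\av{g\,\chi^2\Phi-r\Phi}_L
\le\Big((1+C\eta)\big(\EE D^L(g)\big)^{1/2}+C\eta\Big)\av{w(\Phi)}^{1/2}.
$$
Hence $D(\rho_{\tilde\gamma}-\mu)\le\EE D^L(g)+C\eta$, and
\begin{equation}\label{eq:lower}
I\le\E(\tilde\gamma)\le\EE I^L+C\eta .
\end{equation}

\medskip\noindent
\emph{Step 5. Conclusion.}
The random variable $\av\xi_L+\theta_L-I^L$ is non-negative
by~\eqref{eq:upper}. Its expectation is at most $C\eta$ by~\eqref{eq:lower}.
Therefore
$$
\EE\big|I^L-\av\xi_L\big|\le CL^{-1/4}.
$$
Since $\av\xi_L$ has expectation $I$ and converges to $I$ in $L^1(\Omega)$,
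both assertions follow.
\end{proof}

\end{document}
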